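\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{A short proof of scattering for the radial, defocusing wave equation with $3 < p < 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that radial solutions of the defocusing wave equation on $\R^{3}$, with power $3 < p < 5$ and data in the critical Sobolev space, are global and scatter. The proof uses one weighted energy identity and a frequency cutoff that depends on the radius. It bounds the scattering norm by an explicit power of the norm of the data.

\section{Introduction}
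This note concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{1.1}
u_{tt} - \Delta u + |u|^{p - 1} u = 0, \qquad u(0,x) = u_{0}, \qquad u_{t}(0,x) = u_{1},
\end{equation}
where $x \in \R^{3}$ and $3 < p < 5$. The rescaling $u \mapsto \lambda^{\frac{2}{p - 1}} u(\lambda t, \lambda x)$ maps solutions to solutions and does not change the norm of the data in
\begin{equation}\label{1.2}
\HH = \dot{H}^{s_{c}}(\R^{3}) \times \dot{H}^{s_{c} - 1}(\R^{3}), \qquad s_{c} = \frac{3}{2} - \frac{2}{p - 1}.
\end{equation}
A solution on an interval $I \ni 0$ is a function $u$ with $(u, u_{t}) \in C(I; \HH)$ that satisfies Duhamel's formula and lies in $L_{t,x}^{2(p - 1)} \cap L_{t}^{2/s_{c}} L_{x}^{2/(1 - s_{c})}$ on compact subintervals. It scatters if $(u, u_{t})$ approaches a free wave in $\HH$ as $t \to +\infty$, and likewise as $t \to -\infty$. We prove the following.

\begin{theorem}\label{t1.1}
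Let $3 < p < 5$. For every radial $(u_{0}, u_{1}) \in \HH$, problem $(\ref{1.1})$ has a unique global solution, and this solution scatters. The map $(u_{0}, u_{1}) \mapsto (u, u_{t}) \in L_{t}^{\infty}(\R; \HH)$ is Lipschitz on bounded sets of radial data. If $A = \| u_{0} \|_{\dot{H}^{s_{c}}} + \| u_{1} \|_{\dot{H}^{s_{c} - 1}}$, then
\begin{equation}\label{1.3}
\| u \|_{L_{t,x}^{2(p - 1)}(\R \times \R^{3})} \leq C_{p} \big(A + A^{\frac{p - 2}{p - 3}}\big).
\end{equation}
\end{theorem}

With an unspecified function of $A$ on the right side of $(\ref{1.3})$, this is the main theorem of Dodson \cite{D1}, who asked there for a quantitative bound. The cubic case is treated in \cite{D0}. Earlier, Shen \cite{Shen} had proved scattering under the hypothesis that the $\HH$ norm of the solution stays bounded.

The proof in \cite{D1} has three stages. Global existence comes from the Fourier truncation method of \cite{B}, \cite{KPV}: a small nonlinear solution is subtracted, and the remainder is controlled by an energy with Morawetz and nonlinear correction terms. Scattering comes from a second argument of this kind, carried out in the hyperbolic coordinates of \cite{Shen1}. A profile decomposition then makes the bound uniform on bounded sets of data. Du and Liu \cite{DL} have extended the first two stages to equations with an inverse-square potential. In dimensions $d \geq 4$, Dodson \cite{D2}, \cite{D3} replaced the hyperbolic coordinates by the conformal energy, while keeping the small nonlinear solution and the profile decomposition.\vspace{5mm}

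\noindent \textbf{Remark:} Polynomial bounds for data in a smaller, $L^{1}$-based critical Besov space appear in \cite{D3}. We know of no earlier explicit bound for large data in $\HH$.\vspace{5mm}

Here the three stages are replaced by a single a priori estimate, each step of which respects the scaling. Throughout the paper,
\begin{equation}\label{1.4}
\alpha = s_{c} - \frac{1}{2} = \frac{p - 3}{p - 1} \in (0, \tfrac{1}{2}), \qquad \kappa = 2 - 2 s_{c} = 1 - 2 \alpha = \frac{5 - p}{p - 1} \in (0, 1).
\end{equation}
The inward energy with weight $r^{\kappa}$ is scale invariant, and it controls the scattering norm directly. It is infinite for general data in $\HH$. To make it finite, we subtract from $ru$ the part of the incoming \emph{free} wave that has frequency above $(\epsilon r)^{-1}$ at radius $r$. The remainder has weighted energy $O_{A}(\epsilon^{-\kappa})$, and the subtracted function is pointwise $O_{A}(\epsilon^{\alpha} r^{\alpha})$. The gain outweighs the loss, so a continuity argument closes, with $\epsilon$ depending only on $A$.

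Two classical results are quoted: J{\"o}rgens' existence theorem for smooth data, and the standard Strichartz estimates. The latter are needed only to pass from smooth data to general data.\vspace{5mm}

\noindent \textbf{Remark:} The ingredients have a history. The multiplier in section two is the $r^{p}$ multiplier of Dafermos and Rodnianski \cite{DR}, which Yang \cite{Yang} applied to defocusing wave equations. Shen \cite{Shen2} proved scattering for finite energy radial data from a closely related weighted estimate for the inward energy. The scattering norm is bounded by a Morawetz integral times a pointwise bound in \cite{D1}, where frequency cutoffs varying with the hyperbolic coordinates also occur. Mollifying at a scale proportional to the distance from a boundary, as in section three, is a standard device in trace theory going back to Gagliardo \cite{Gag}. Our contribution is to pair this mollification with the scale invariant weight.\vspace{5mm}

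Section two proves the weighted estimate, and section three constructs the function to be subtracted. Section four combines them to bound smooth solutions. Section five takes limits. Implicit constants depend only on $p$.

\section{A weighted virial identity}
Write $\N(v) = |v|^{p - 1} v$, $L = \partial_{t} + \partial_{r}$ and $\Lb = \partial_{t} - \partial_{r}$. If $u$ is a radial classical solution of $(\ref{1.1})$, then $w = ru$ satisfies
\begin{equation}\label{2.1}
\Lb L w + r^{1 - p} \N(w) = 0, \qquad w(t, 0) = 0.
\end{equation}
Define
\begin{equation}\label{2.2}
\| v \|_{T} = \Big( \int_{0}^{T} \int_{0}^{\infty} r^{4 - 2p} |v(t,r)|^{2(p - 1)} \, dr \, dt \Big)^{\frac{1}{2(p - 1)}}.
\end{equation}
Then $\| ru \|_{T}$ is a constant multiple of $\| u \|_{L_{t,x}^{2(p - 1)}([0, T] \times \R^{3})}$. By $(\ref{1.4})$,
\begin{equation}\label{2.3}
4 - 2p = -2 - 2 \alpha (p - 1), \qquad \kappa - p = -2 - \alpha (p + 1).
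\end{equation}

\begin{lemma}\label{l2.1}
Suppose $v \in C^{2}([0, T] \times [0, \infty))$ is real-valued and vanishes at $r = 0$ and for large $r$. Put $g = \Lb L v + r^{1 - p} \N(v)$ and
\begin{equation}\label{2.4}
\aligned
D = {} & \sup_{r > 0} |r^{-\alpha} v(0, r)|^{2} + \int_{0}^{\infty} |r^{-\alpha} v(0, r)|^{p + 1} \frac{dr}{r} \\
& + \int_{0}^{\infty} r^{\kappa} |Lv(0, r)|^{2} \, dr + \int_{0}^{T} \int_{0}^{\infty} r^{\kappa + 1} g^{2} \, dr \, dt.
\endaligned
\end{equation}
Then $\| v \|_{T}^{4} \lesssim D$.
\end{lemma}
\emph{Proof:} Set
\[
a = \frac{1}{2} r^{\kappa} (Lv)^{2}, \qquad b = \frac{1}{p + 1} r^{\kappa + 1 - p} |v|^{p + 1}.
\]
Since $v = O(r)$, these functions vanish at $r = 0$ and their first derivatives are integrable. By $(\ref{2.3})$, $\int_{0}^{\infty} (a + b)(0, r) \, dr \leq D$. Multiplying the definition of $g$ by $r^{\kappa} Lv$ gives
\begin{equation}\label{2.5}
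\Lb a + L b + \frac{\kappa}{r} a + \frac{p - 1 - \kappa}{r} b = r^{\kappa} g \, Lv \leq \frac{\kappa}{r} a + \frac{1}{2 \kappa} r^{\kappa + 1} g^{2}.
\end{equation}
The terms $\frac{\kappa}{r} a$ cancel, and $p - 1 - \kappa > 1$.

Fix $y \leq T$, let $t_{0} = \max(y, 0)$, and integrate $(\ref{2.5})$ over
\[
\Omega_{y} = \{ (t, r) : 0 \leq t \leq T, \ r > 0, \ t - r \leq y \}.
\]
The boundary term at $t = T$ is nonnegative, and there is none on $r = 0$. The vector field $L$ is tangent to the ray $t - r = y$, so only $a$ contributes there. Thus
\begin{equation}\label{2.6}
2 \int_{t_{0}}^{T} a(\tau, \tau - y) \, d\tau + \iint_{\Omega_{y}} \frac{b}{r} \, dr \, dt \lesssim D.
\end{equation}
Taking $y = T$,
\begin{equation}\label{2.7}
\int_{0}^{T} \int_{0}^{\infty} r^{\kappa - p} |v|^{p + 1} \, dr \, dt \lesssim D.
\end{equation}

Now fix a point $(t, r)$ and take $y = t - r$. The ray through this point starts at $(t_{0}, r_{0})$, where $r_{0} = t_{0} - y \in [0, r]$ and either $t_{0} = 0$ or $r_{0} = 0$. In both cases $|v(t_{0}, r_{0})| \leq D^{1/2} r^{\alpha}$. Integrate $Lv$ along the ray. By the Cauchy--Schwarz inequality, $(\ref{2.6})$, and $1 - \kappa = 2 \alpha > 0$,
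\begin{equation}\label{2.8}
|v(t, r)| \leq D^{1/2} r^{\alpha} + \Big( 2 \int_{t_{0}}^{t} a(\tau, \tau - y) \, d\tau \Big)^{1/2} \Big( \int_{0}^{r} \rho^{-\kappa} \, d\rho \Big)^{1/2} \lesssim D^{1/2} r^{\alpha}.
\end{equation}
Finally, $(\ref{2.3})$ gives
\[
r^{4 - 2p} |v|^{2(p - 1)} = r^{\kappa - p} |v|^{p + 1} \cdot |r^{-\alpha} v|^{p - 3}.
\]
So $(\ref{2.7})$ and $(\ref{2.8})$ imply $\| v \|_{T}^{2(p - 1)} \lesssim D^{\frac{p - 1}{2}}$. $\Box$

\section{Estimates on the free wave}
The next lemma is linear. It supplies a small, approximate free wave $z$ that carries the rough part of the incoming data.

\begin{lemma}\label{l3.1}
Let $u_{0}, u_{1} \in C_{0}^{\infty}(\R^{3})$ be radial, with $\| u_{0} \|_{\dot{H}^{s_{c}}} + \| u_{1} \|_{\dot{H}^{s_{c} - 1}} \leq A$, and let $0 < \epsilon \leq 1$. There is a smooth, real-valued function $z$ on $[0, \infty) \times [0, \infty)$, vanishing at $r = 0$ and for large $t + r$, such that
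\begin{align}
\sup_{t, r} r^{-\alpha} |z(t, r)| + \sup_{T} \| z \|_{T} &\lesssim \epsilon^{\alpha} A, \label{3.1} \\
\| r^{-\alpha} (r u_{0} - z(0, r)) \|_{L^{q}(dr/r)} &\lesssim A, \qquad 2 \leq q \leq \infty, \label{3.2} \\
\int_{0}^{\infty} \int_{0}^{\infty} r^{\kappa + 1} |\Lb L z|^{2} \, dr \, dt &\lesssim \epsilon^{-\kappa} A^{2}, \label{3.3} \\
\int_{0}^{\infty} r^{\kappa} |r u_{1} + \partial_{r} (r u_{0}) - Lz(0, r)|^{2} \, dr &\lesssim \epsilon^{-\kappa} A^{2}. \label{3.4}
\end{align}
\end{lemma}
\emph{Proof:} Regard $u_{0}$ and $u_{1}$ as even functions on $\R$, and let
\[
F(x) = \frac{1}{2} x u_{0}(x) - \frac{1}{2} \int_{x}^{\infty} \rho u_{1}(\rho) \, d\rho.
\]
Because $\rho u_{1}(\rho)$ is odd, $F \in C_{0}^{\infty}(\R)$, and
\begin{equation}\label{3.5}
F(r) - F(-r) = r u_{0}, \qquad 2 F'(r) = r u_{1} + \partial_{r} (r u_{0}).
\end{equation}
For radial $h$, the norm $\| h \|_{\dot{H}^{\sigma}(\R^{3})}$ is a constant multiple of $\| x h(x) \|_{\dot{H}^{\sigma}(\R)}$. Hence, writing $F(x) = \int e^{i x \xi} \hat{F}(\xi) \, d\xi$,
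\begin{equation}\label{3.6}
\int |\xi|^{2 s_{c}} |\hat{F}(\xi)|^{2} \, d\xi \lesssim A^{2}.
\end{equation}

Fix a real $\varphi \in C_{0}^{\infty}((0, 1))$ with $\int \varphi = 1$. The function $m(\eta) = \int e^{i \eta \sigma} \varphi(\sigma) \, d\sigma$ is Schwartz, and $|1 - m(\eta)| \lesssim \min(1, |\eta|)$. For $t \in \R$ and $r \geq 0$, define
\begin{equation}\label{3.7}
\aligned
\Phi(t, r) &= \int F(t + r + \epsilon r \sigma) \varphi(\sigma) \, d\sigma = \int e^{i (t + r) \xi} m(\epsilon r \xi) \hat{F}(\xi) \, d\xi, \\
z(t, r) &= F(t + r) - \Phi(t, r) = \int e^{i (t + r) \xi} [1 - m(\epsilon r \xi)] \hat{F}(\xi) \, d\xi.
\endaligned
\end{equation}
Then $z$ is smooth, real-valued, and vanishes as required.

We begin with $(\ref{3.1})$ and $(\ref{3.2})$. Let $\omega(r) = \int \min(1, r |\xi|) |\hat{F}(\xi)| \, d\xi$. By $(\ref{3.5})$ and $(\ref{3.7})$,
\begin{equation}\label{3.8}
|z(t, r)| \lesssim \omega(\epsilon r), \qquad |r u_{0} - z(0, r)| = |\Phi(0, r) - F(-r)| \lesssim \omega(r).
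\end{equation}
With $k(\eta) = \min(\eta^{-\alpha}, \eta^{1 - \alpha})$, and since $|\hat{F}|$ is even,
\[
r^{-\alpha} \omega(r) = 2 \int_{0}^{\infty} k(r \xi) \, \xi^{s_{c} + \frac{1}{2}} |\hat{F}(\xi)| \, \frac{d\xi}{\xi}.
\]
Here $k \in L^{1} \cap L^{\infty}(d\eta / \eta)$, because $0 < \alpha < 1$. By $(\ref{3.6})$ and Young's inequality on the multiplicative group $(0, \infty)$, we get $\| r^{-\alpha} \omega \|_{L^{q}(dr/r)} \lesssim A$ for $2 \leq q \leq \infty$. Together with $(\ref{3.8})$, this proves $(\ref{3.2})$ and the pointwise bound in $(\ref{3.1})$. Next, $2 + 2 \alpha = 1 + 2 s_{c}$ and $0 < s_{c} < 1$, so Plancherel's theorem in $t$ gives
\[
\int_{\R} \int_{0}^{\infty} |r^{-\alpha} z|^{2} \, \frac{dr \, dt}{r^{2}} \lesssim \int |\hat{F}(\xi)|^{2} \int_{0}^{\infty} \frac{\min(1, \epsilon r |\xi|)^{2}}{r^{1 + 2 s_{c}}} \, dr \, d\xi \lesssim \epsilon^{2 s_{c}} A^{2} \leq (\epsilon^{\alpha} A)^{2}.
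\]
By $(\ref{2.3})$, $\| z \|_{T}$ is the norm of $r^{-\alpha} z$ in $L^{2(p - 1)}(r^{-2} \, dr \, dt)$. Interpolating between the $L^{2}$ and $L^{\infty}$ bounds completes the proof of $(\ref{3.1})$.

For $(\ref{3.3})$, put $n = 2 i m + \epsilon m'$, which is Schwartz uniformly in $\epsilon$. Since $\Lb$ annihilates functions of $t + r$,
\begin{equation}\label{3.9}
\aligned
L \Phi &= \int e^{i (t + r) \xi} \, \xi \, n(\epsilon r \xi) \hat{F}(\xi) \, d\xi, \\
\Lb L z = -\Lb L \Phi &= \epsilon \int e^{i (t + r) \xi} \, \xi^{2} \, n'(\epsilon r \xi) \hat{F}(\xi) \, d\xi.
\endaligned
\end{equation}
Applying Plancherel's theorem in $t$ again, and using $2 - \kappa = 2 s_{c}$,
\begin{equation}\label{3.10}
\int_{\R} \int_{0}^{\infty} r^{\kappa + 1} |\Lb L \Phi|^{2} \, dr \, dt \lesssim \int \epsilon^{2} \xi^{4} (\epsilon |\xi|)^{-\kappa - 2} |\hat{F}(\xi)|^{2} \, d\xi \lesssim \epsilon^{-\kappa} A^{2}.
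\end{equation}
This contains $(\ref{3.3})$.

For $(\ref{3.4})$, note that $r u_{1} + \partial_{r}(r u_{0}) - Lz(0, r) = L \Phi(0, r)$ by $(\ref{3.5})$. By $(\ref{3.9})$ and dominated convergence, $(L \Phi)(r - \rho, \rho) \to 0$ as $\rho \to \infty$. Therefore $L \Phi(0, r) = \int_{r}^{\infty} (\Lb L \Phi)(r - \rho, \rho) \, d\rho$, and by the Cauchy--Schwarz inequality,
\[
r^{\kappa} |L \Phi(0, r)|^{2} \leq \frac{1}{\kappa} \int_{r}^{\infty} \rho^{\kappa + 1} |(\Lb L \Phi)(r - \rho, \rho)|^{2} \, d\rho.
\]
Integrate in $r$, substitute $t = r - \rho$, and apply $(\ref{3.10})$. $\Box$

\section{Scattering: Smooth data}
For smooth data, global existence is classical.

\begin{theorem}[J{\"o}rgens]\label{t4.1}
Let $3 < p < 5$, and let $u_{0}, u_{1} \in C_{0}^{\infty}(\R^{3})$ be supported in $|x| \leq R$. Then $(\ref{1.1})$ has a unique classical solution $u \in C^{2}(\R \times \R^{3})$, and $u$ is supported in $|x| \leq R + |t|$.
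\end{theorem}
\emph{Proof:} See \cite{J} or \cite{Sogge}. $\Box$\vspace{5mm}

By uniqueness, radial data give a radial solution. We now prove the main estimate.

\begin{theorem}\label{t4.2}
Let $u_{0}, u_{1} \in C_{0}^{\infty}(\R^{3})$ be radial, and suppose that $A \geq 1$ and $\| u_{0} \|_{\dot{H}^{s_{c}}} + \| u_{1} \|_{\dot{H}^{s_{c} - 1}} \leq A$. Then the classical solution of $(\ref{1.1})$ satisfies
\begin{equation}\label{4.1}
\| u \|_{L_{t,x}^{2(p - 1)}(\R \times \R^{3})} \lesssim A^{\frac{p - 2}{p - 3}}.
\end{equation}
\end{theorem}
\emph{Proof:} By time reversal it is enough to consider $t \geq 0$. For a constant $0 < c \leq 1$ to be fixed below, set
\begin{equation}\label{4.2}
\epsilon = c A^{-\frac{(p - 1)^{2}}{p - 3}}, \qquad K = \epsilon^{-\kappa} A^{p + 1} = c^{-\kappa} A^{\frac{4(p - 2)}{p - 3}}.
\end{equation}
Then $\epsilon^{\alpha} A = c^{\alpha} A^{2 - p} \leq 1$. Take $z$ from Lemma $\ref{l3.1}$, and let $v = ru - z$. This function satisfies the hypotheses of Lemma $\ref{l2.1}$ for every $T > 0$, and by $(\ref{2.1})$,
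\begin{equation}\label{4.3}
g = \Lb L v + r^{1 - p} \N(v) = -\Lb L z - r^{1 - p} [\N(v + z) - \N(v)].
\end{equation}
We have $|\N(v + z) - \N(v)| \lesssim |z| (|v|^{p - 1} + |z|^{p - 1})$ and $\kappa = 1 - 2 \alpha$, so
\[
r^{\kappa + 1} g^{2} \lesssim r^{\kappa + 1} |\Lb L z|^{2} + |r^{-\alpha} z|^{2} \, r^{4 - 2p} \big( |v|^{2(p - 1)} + |z|^{2(p - 1)} \big).
\]
Hence $(\ref{3.1})$ and $(\ref{3.3})$ give
\[
\int_{0}^{T} \int_{0}^{\infty} r^{\kappa + 1} g^{2} \, dr \, dt \lesssim \epsilon^{-\kappa} A^{2} + \epsilon^{2 \alpha} A^{2} \| v \|_{T}^{2(p - 1)} + (\epsilon^{\alpha} A)^{2p}.
\]
By $(\ref{3.2})$ and $(\ref{3.4})$, the other three terms in $(\ref{2.4})$ are $\lesssim A^{2} + A^{p + 1} + \epsilon^{-\kappa} A^{2} \lesssim K$. Lemma $\ref{l2.1}$ now yields
\begin{equation}\label{4.4}
\| v \|_{T}^{4} \leq C \big( K + \epsilon^{2 \alpha} A^{2} \| v \|_{T}^{2(p - 1)} \big),
\end{equation}
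with $C$ independent of $c$, $A$ and $T$.

Since $2 \alpha - \kappa \frac{p - 3}{2} = \frac{p - 3}{2}$, the choice $(\ref{4.2})$ gives
\[
\epsilon^{2 \alpha} A^{2} K^{\frac{p - 3}{2}} = \epsilon^{\frac{p - 3}{2}} A^{\frac{(p - 1)^{2}}{2}} = c^{\frac{p - 3}{2}}.
\]
So in terms of $Q(T) = \| v \|_{T}^{4} / K$, inequality $(\ref{4.4})$ reads
\begin{equation}\label{4.5}
Q(T) \leq C \big( 1 + c^{\frac{p - 3}{2}} Q(T)^{\frac{p - 1}{2}} \big).
\end{equation}
Fix $c$ so that $c^{\frac{p - 3}{2}} (2C)^{\frac{p - 1}{2}} < 1$. Then $(\ref{4.5})$ excludes the value $Q(T) = 2C$. The function $Q$ is finite and continuous, because $v / r$ is bounded with bounded support on each finite time interval, and $Q(0) = 0$. Therefore $Q(T) < 2C$ for all $T$, and
\[
\| ru \|_{T} \leq \| v \|_{T} + \| z \|_{T} \lesssim K^{1/4} + 1 \lesssim A^{\frac{p - 2}{p - 3}}.
\]
Let $T \to \infty$. $\Box$

\section{Global well-posedness and scattering}
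What remains is a standard limiting argument. For an interval $I$, put
\[
\aligned
\| u \|_{X(I)} &= \sup_{t \in I} \| (u, u_{t}) \|_{\HH} + \| u \|_{L_{t,x}^{2(p - 1)}(I \times \R^{3})} + \| u \|_{L_{t}^{\frac{2}{s_{c}}} L_{x}^{\frac{2}{1 - s_{c}}}(I \times \R^{3})}, \\
\| h \|_{Y(I)} &= \| h \|_{L_{t}^{\frac{2}{1 + s_{c}}} L_{x}^{\frac{2}{2 - s_{c}}}(I \times \R^{3})}.
\endaligned
\]

\begin{theorem}[Strichartz estimates]\label{t5.1}
Let $t_{0} \in I$. If $u_{tt} - \Delta u = h \in Y(I)$ and $(u, u_{t})(t_{0}) \in \HH$, then $(u, u_{t}) \in C(I; \HH)$ and
\begin{equation}\label{5.1}
\| u \|_{X(I)} \lesssim \| (u, u_{t})(t_{0}) \|_{\HH} + \| h \|_{Y(I)}.
\end{equation}
\end{theorem}
\emph{Proof:} These are non-endpoint cases of the estimates in \cite{GV}, \cite{KT}, \cite{LS}. $\Box$\vspace{5mm}

\noindent \emph{Proof of Theorem $\ref{t1.1}$:} By H{\"o}lder's inequality, on any interval $J$,
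\begin{equation}\label{5.2}
\| \N(u) - \N(\tilde{u}) \|_{Y(J)} \lesssim \big( \| u \|_{L_{t,x}^{2(p - 1)}(J \times \R^{3})}^{p - 1} + \| \tilde{u} \|_{L_{t,x}^{2(p - 1)}(J \times \R^{3})}^{p - 1} \big) \| u - \tilde{u} \|_{X(J)}.
\end{equation}
Suppose $u$ and $\tilde{u}$ are solutions on a compact interval $I \ni 0$, with $L_{t,x}^{2(p - 1)}$ norms at most $B$. Divide $I$ into $O(1 + B^{2(p - 1)})$ intervals on which both norms are so small that $(\ref{5.2})$ can be absorbed into the left side of $(\ref{5.1})$, applied to $u - \tilde{u}$. Iterating over these intervals,
\begin{equation}\label{5.3}
\| u - \tilde{u} \|_{X(I)} \leq C(B) \| (u_{0} - \tilde{u}_{0}, u_{1} - \tilde{u}_{1}) \|_{\HH}.
\end{equation}
This proves uniqueness. The constant does not depend on $I$, so $(\ref{5.3})$ also holds for $I = \R$.

Given radial $(u_{0}, u_{1}) \in \HH$, choose radial $C_{0}^{\infty}$ data converging to it in $\HH$, and let $u^{n}$ be the classical solutions. They are $C^{2}$ and compactly supported in $x$, so they are solutions in the sense of section one. By Theorem $\ref{t4.2}$,
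\[
\limsup_{n \to \infty} \| u^{n} \|_{L_{t,x}^{2(p - 1)}(\R \times \R^{3})} \lesssim \max(1, A)^{\frac{p - 2}{p - 3}}.
\]
By $(\ref{5.3})$, the sequence $u^{n}$ is bounded in $X(\R)$ (take $\tilde{u} = 0$) and Cauchy there. Call its limit $u$. By $(\ref{5.2})$, $\N(u^{n}) \to \N(u)$ in $Y(\R)$, so $u$ is a global solution with data $(u_{0}, u_{1})$, and it obeys the same bound. This is $(\ref{1.3})$ when $A \geq 1$. When $A \leq 1$, $(\ref{1.3})$ follows from $(\ref{5.3})$ with $\tilde{u} = 0$. Lipschitz dependence on bounded sets follows from $(\ref{1.3})$ and $(\ref{5.3})$.

Finally, let $S(t)$ be the free wave group, which is unitary on $\HH$. Since $\N(u) \in Y(\R)$, $(\ref{5.1})$ gives
\[
\| S(-t)(u, u_{t})(t) - S(-t')(u, u_{t})(t') \|_{\HH} \lesssim \| \N(u) \|_{Y([t', t])} \to 0
\]
as $t' < t$ both tend to $+\infty$ or both tend to $-\infty$. So $S(-t)(u, u_{t})(t)$ has a limit in $\HH$ in each time direction, and $u$ scatters. $\Box$\vspace{5mm}

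\noindent \textbf{Remark:} Uniqueness holds in the larger class of Duhamel solutions that are only assumed to lie in $L_{t,x}^{2(p - 1)}$ on compact time intervals. The difference $d$ of two such solutions solves $d_{tt} - \Delta d = V d$ with zero data, where $V \in L_{t,x}^{2}$. On a truncated cone $\Gamma = \{ 0 \leq t \leq \tau, \ |x| \leq R - t \}$ we have $d \in L^{4}(\Gamma)$, since $2(p - 1) > 4$. Finite propagation speed and the $L_{t,x}^{4/3} \to L_{t,x}^{4}$ estimate of \cite{Stri} give
\[
\| d \|_{L^{4}(\Gamma)} \lesssim \| V \|_{L^{2}([0, \tau] \times \R^{3})} \| d \|_{L^{4}(\Gamma)}.
\]
Hence $d = 0$ on $\Gamma$ for a small $\tau$ independent of $R$. Let $R \to \infty$ and iterate in time.

\end{document}
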